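\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newenvironment{numbered}[1]%
{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}\ \ignorespaces}%
{\par\medskip}

\newcommand{\ot}{\otimes}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hrm}{\mathscr{H}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\qform}[1]{\langle #1\rangle}
\newcommand{\pform}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Isotropy of groups of outer type $E_6$]{Isotropy of groups of outer type $E_6$\\ arising from Albert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi and Petersson determined when the group of type $E_6$ attached to an Albert algebra and a quadratic \'etale algebra is isotropic. We give a short proof of their theorem, valid over every field. The main step is to compute the generic minimum polynomial of $x+\bar x$, where $x$ is an extreme weight vector for a one-parameter subgroup.
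\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Many algebraic groups of type $E_6$ can be assembled from smaller pieces. A construction of Tits \cite{Ti} attaches a simply connected one, $G(A,K)$, to each Albert algebra $A$ and quadratic \'etale algebra $K$ over a field $k$. It is of outer type exactly when $K$ is a field. Since $A$ and $K$ are much better understood than the group, one would like to answer the following in terms of them:
\begin{equation}\label{ques}
\text{\emph{When does $G(A,K)$ contain a copy of $\Gm$?}}
\end{equation}
Garibaldi and Petersson did so in \cite[Th.~0.2]{GP}, and this note gives a short proof of their answer. Here is the statement, to which we have added an auxiliary condition (5). The field $k$ is arbitrary, and the notation is explained in \S\ref{remind}.

\begin{thm}[Garibaldi--Petersson]\label{MT}
Consider these conditions.
\begin{enumerate}
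\item $G(A,K)$ is isotropic.
\item $A$ has a subalgebra isomorphic to $k\times K$.
\item $A$ is reduced, and some bilinear $2$-Pfister form $\gamma$ satisfies
\[
\gamma\cdot f_3(A)=f_5(A)\quad\text{and}\quad\gamma\cdot[K]=0.
\]
\item Some nonzero element of $A$ is nilpotent.
\item Some nonzero $x\in A\ot K$ satisfies $x^\sharp=0$ and $T(x,\bar x)=0$.
\end{enumerate}
Conditions $(1)$, $(2)$, $(3)$, and $(5)$ are equivalent, and they follow from $(4)$. If $A$ is split by $K$, then all five are equivalent.
\end{thm}

For $K=k\times k$, the phrase ``split by $K$'' simply means ``split''.

The proof in \cite{GP} uses the Rost invariant and Tits's classification of indexes to show that an isotropic $G(A,K)$ has a parabolic subgroup of one particular type. It describes those subgroups by inner ideals, and so obtains an element $x$ with $x^\sharp=0$ and $x\in\bar x\times(A\ot K)$. The analysis of $x$ takes a long calculation when its trace is zero. A descent of coordinates from $K$ to $k$ then gives (3), and Galois cohomology leads back to (1). We know of no other proof. The theorem is applied in \cite{GeP}, and its last assertion is interpreted motivically in \cite{GHZ}.

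The argument below needs none of these steps, because the weaker condition (5) is enough. Any nontrivial one-parameter subgroup supplies an $x$ as in (5), and the element $x+\bar x$ of $A$ has generic minimum polynomial
\[
\tv\,\bigl(\tv-T(x)\bigr)\bigl(\tv-\overline{T(x)}\bigr).
\]
After $x$ is rescaled, $x+\bar x$ therefore generates $k\times K$ or is a nonzero nilpotent. We show that (2) implies (1) in \ref{imp21}, and that (1) and (3) each imply (5) in \ref{imp15} and \ref{imp35}. For $K$ a field, (4) and (5) each imply (2) by \ref{imp42} and \ref{imp52}, and (2) implies (3) by \ref{imp23}. The last assertion and the case $K=k\times k$ are in \S\ref{split}. Apart from the definition of the group, we quote only general facts on Albert algebras and Pfister forms, none of which involves $K$.

Several ingredients come from earlier work. An element as in (5) spans a \emph{weakly isotropic point} in the language of Veldkamp \cite{V}. From \cite{GP} we take the division into the cases $T(x)=0$ and $T(x)\neq0$, the use of a hermitian form of rank $3$ to exploit (3), and the argument in \ref{last}. The rational components of a vector that is isotropic for both a quadratic and a hermitian form are also studied in \cite[\S3]{BSW}, following Aschbacher. The weight argument in \ref{imp15} is of a standard kind.

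\section{Notation and reminders}\label{remind}

Jordan algebras are quadratic and unital, and subalgebras contain $1$. A bar denotes the nontrivial $k$-automorphism of $K$, and also the map it induces on $A_K:=A\ot K$. When $K$ is a field, we fix $d\in K\setminus k$ with $d+\bar d=1$ and put $\delta:=d\bar d\in k^\times$.

We write $\pform{a,b}$ for the bilinear form $\qform{1,-a}\ot\qform{1,-b}$. As in \cite{GP}, symbols are identified with quadratic Pfister forms. Thus $[K]$ is the norm form $N_K$, multiplication by $\gamma$ is the tensor product, and ``$=0$'' means ``hyperbolic''. A Pfister form $q$ is hyperbolic if it is isotropic, and $\qform{a}q\cong q$ for each nonzero value $a$ of $q$ \cite[\S9]{EKM}.

\begin{numbered}{Identities}
The algebra $A$ is simple. It has a cubic norm $N$, a quadratic adjoint $x\mapsto x^\sharp$, and a nondegenerate symmetric bilinear trace $T$. With $T(x):=T(x,1)$ and $S(x):=T(x^\sharp)$, the following hold in every scalar extension \cite{McC69}:
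\begin{gather}
N(x+y)=N(x)+T(x^\sharp,y)+T(x,y^\sharp)+N(y),\label{N}\\
S(x+y)=S(x)+S(y)+T(x)T(y)-T(x,y),\label{S}\\
x^{\sharp\sharp}=N(x)x,\qquad x^\sharp=x^2-T(x)x+S(x)1,\label{sharp}\\
N(U_xy)=N(x)^2N(y),\qquad T(U_xy,z)=T(y,U_xz).\label{U}
\end{gather}
The generic minimum polynomial of $x\in A$ is
\[
m_x(\tv):=\tv^3-T(x)\tv^2+S(x)\tv-N(x).
\]
Evaluation at $x$ induces a homomorphism of Jordan algebras $k[\tv]/(m_x)\to A$ \cite[p.~219]{JK}.
\end{numbered}

\begin{numbered}{\'Etale subalgebras and idempotents}\label{etale}
If $x$ lies in a cubic \'etale subalgebra $E$ of $A$, then $m_x$ is the characteristic polynomial of multiplication by $x$ on $E$. (Over an algebraic closure, the equation $m_x(x)=0$ forces this on the dense set where that polynomial has distinct roots.)

Orthogonal idempotents $e_1,\dots,e_n$ with sum $1$ give a Peirce decomposition $A=\bigoplus_{i\le j}A_{ij}$, and for $u=\sum a_ie_i$ the operator $U_u$ is multiplication by $a_ia_j$ on $A_{ij}$ \cite[\S5]{L}. A \emph{frame} is such a system consisting of three nonzero idempotents. By the previous paragraph and \eqref{sharp}, its members have trace $1$ and adjoint $0$.
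\end{numbered}

\begin{numbered}{Reduced algebras}\label{reduced}
Let $C$ be an octonion algebra with norm $N_C$ and conjugation $c\mapsto c^*$, and let $\Gamma=\qform{\gamma_1,\gamma_2,\gamma_3}$ with $\gamma_i\in k^\times$. The Albert algebra $\hrm_3(C,\Gamma)$ consists of the elements
\[
x=\sum\alpha_ie_{ii}+\sum x_i[jl]\qquad(\alpha_i\in k,\ x_i\in C),
\]
where $(ijl)$ runs over the cyclic permutations of $(123)$. Its adjoint and trace are given by
\begin{align}
x^\sharp&=\sum\bigl(\alpha_j\alpha_l-\gamma_j\gamma_lN_C(x_i)\bigr)e_{ii}+\sum\bigl(\gamma_i(x_jx_l)^*-\alpha_ix_i\bigr)[jl],\label{adj}\\
T(x,x')&=\sum\alpha_i\alpha_i'+\sum\gamma_j\gamma_lN_C(x_i,x_i'),\label{tr}
\end{align}
where $N_C(\ ,\ )$ is the polar form of $N_C$. One calls $A$ \emph{reduced} if $N$ vanishes on a nonzero element, or equivalently if $A$ has a frame. We use three classical results, each valid in all characteristics.
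\begin{enumerate}
\item[(a)] \emph{Coordinatization} \cite[p.~1077]{McC66}. Given a frame of $A$, there is an isomorphism of $A$ with some $\hrm_3(C,\qform{\gamma_1,1,\gamma_3})$ that sends the frame to $(e_{11},e_{22},e_{33})$.
\item[(b)] \emph{Classification} (Springer; Racine \cite[Th.~3]{R}; see also \cite[4.1]{P}). The Pfister forms
\[
f_3(A):=N_C\quad\text{and}\quad f_5(A):=\pform{-\gamma_1,-\gamma_3}\ot N_C
\]
depend only on the reduced algebra $A$, and they determine it up to isomorphism.
\item[(c)] \emph{Nilpotents} \cite[4.4]{P}. Condition (4) holds if and only if $A$ is reduced and $f_5(A)=0$.
\end{enumerate}
\end{numbered}

\section{The groups $G(A,K)$}

In this section and the next, $K$ may be split. Define a hermitian form on $A_K$ by
\[
h(x,y):=T(x,\bar y).
\]
Then $G(A,K)$ is the $k$-group of $K$-linear automorphisms of $A_K$ that preserve both $N$ and $h$.

This agrees with the definition in \cite{GP}. There one takes the semisimple part of the group of those $g$ in the structure group of $A_K$ for which $g^\dag(\bar y)=\overline{g(y)}$ for all $y$. The structure group is the group of norm similarities, its semisimple part is the group of norm isometries, and $g^\dag$ is characterized by $T(gx,g^\dag y)=T(x,y)$; see \cite[p.~502]{McC69} and \cite[\S15]{GPR}. So the condition on $g^\dag$ says that $g$ preserves $h$.

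\begin{numbered}{Proof that (2) implies (1)}\label{imp21}
The subalgebra $(k\times K)\ot K\cong K^3$ of $A_K$ has a basis of orthogonal idempotents $e_1,e_2,e_3$ with $\bar e_1=e_1$ and $\bar e_2=e_3$. For $t$ a unit in a commutative $k$-algebra, put
\[
u:=e_1+te_2+t^{-1}e_3\quad\text{and}\quad\lambda(t):=U_u.
\]
By \ref{etale}, $\lambda$ is a homomorphism, $N(u)=1$, and $U_{\bar u}=\lambda(t^{-1})=U_u^{-1}$. Now \eqref{U} shows that $U_u$ preserves $N$ and that
\[
h(U_ux,U_uy)=T(x,U_uU_{\bar u}\bar y)=h(x,y).
\]
Thus $\lambda$ maps $\Gm$ to $G(A,K)$. It is nontrivial, since $\lambda(t)e_2=t^2e_2$.\qed
\end{numbered}

\section{Weakly isotropic elements}

We now produce an element as in (5), first from the group and then from the invariants.

\begin{numbered}{Proof that (1) implies (5)}\label{imp15}
A nontrivial homomorphism $\Gm\to G(A,K)$ gives a grading $A_K=\bigoplus V_i$, with $t$ acting on $V_i$ as $t^i$. Choose $m$ with $V_m\neq0$ and $|m|$ as large as possible, so that $m\neq0$, and take a nonzero $x\in V_m$. Let $s$ and $t$ be indeterminates.

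Invariance of $h$ gives $h(x,x)=t^{2m}h(x,x)$, hence $h(x,x)=0$. For $z$ in a nonzero $V_j$, invariance of $N$ gives $N(x+sz)=N(t^mx+st^jz)$. By \eqref{N}, the coefficients of $s$ yield
\[
T(x^\sharp,z)=t^{2m+j}\,T(x^\sharp,z).
\]
Since $|j|\le|m|$, the exponent is not zero, and $T(x^\sharp,z)=0$. As $T$ is nondegenerate, $x^\sharp=0$.\qed
\end{numbered}

\begin{numbered}{Proof that (3) implies (5)}\label{imp35}
Write $\gamma=\pform{-\gamma_1,-\gamma_3}$, and put $\gamma_2:=1$ and $\Gamma:=\qform{\gamma_1,\gamma_2,\gamma_3}$. By \ref{reduced}(b), we may assume that $A=\hrm_3(C,\Gamma)$. The $8$-dimensional form $\gamma\ot N_K$ is hyperbolic, so its $6$-dimensional subform $\Gamma\ot N_K$ is isotropic. That is, $\sum\gamma_iv_i\bar v_i=0$ for some nonzero $v\in K^3$. Regard the $v_i$ as scalars in $C\ot K$ and put
\[
x:=\sum\gamma_iv_i^2\,e_{ii}+\sum(v_jv_l)[jl]\neq0.
\]
Then $x^\sharp=0$ by \eqref{adj}, and \eqref{tr} gives
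\[
T(x,\bar x)=\sum(\gamma_iv_i\bar v_i)^2+2\sum(\gamma_jv_j\bar v_j)(\gamma_lv_l\bar v_l)=\Bigl(\sum\gamma_iv_i\bar v_i\Bigr)^2=0,
\]
as required.\qed
\end{numbered}

\section{Embeddings of $k\times K$}\label{emb}

Throughout this section $K$ is a field. A copy of $k\times K$ in $A$ can be recognized from a single element.

\begin{lem}\label{gen}
If some $y\in A$ has $m_y=\tv(\tv-d)(\tv-\bar d)=\tv^3-\tv^2+\delta\tv$, then $(2)$ holds.
\end{lem}

\begin{proof}
Evaluation at $y$ gives a homomorphism $k\times K=k[\tv]/(m_y)\to A$. It sends $(0,d)$ to $y$, and by \eqref{sharp} it sends $(\delta,0)$ to $y^2-y+\delta1=y^\sharp$. Both images are nonzero, since their traces are $1$ and $\delta$. If $w\neq0$ were in the kernel, then so would be $U_w(k\times K)=w^2(k\times K)$, which contains $(0,d)$ or $(\delta,0)$. Hence the map is injective.
\end{proof}

\begin{numbered}{Proof that (4) implies (2)}\label{imp42}
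By \ref{reduced}(b) and (c), we may assume that $A=\hrm_3(C,\qform{1,1,-1})$. The element
\[
y:=\delta e_{22}+(1-\delta)e_{33}+\delta[23]
\]
has $T(y)=1$ and $y^\sharp=\delta e_{11}$. Hence $S(y)=\delta$, and $N(y)=0$ because $y^{\sharp\sharp}=0$. Lemma \ref{gen} applies.\qed
\end{numbered}

\begin{numbered}{Proof that (5) implies (2)}\label{imp52}
Let $x$ be as in (5), and put $a:=T(x)\in K$ and $y:=x+\bar x\in A$. Since $x^\sharp=0$, the forms $S$ and $N$ vanish on $x$ and on $\bar x$. So \eqref{S} and \eqref{N} give
\[
T(y)=a+\bar a,\qquad S(y)=a\bar a-T(x,\bar x)=a\bar a,\qquad N(y)=0.
\]
In other words,
\begin{equation}\label{key}
m_y=\tv(\tv-a)(\tv-\bar a).
\end{equation}

We are free to multiply $x$ by any element of $K^\times$. If $a\neq0$, we arrange that $a=d$ and apply Lemma \ref{gen}. If $a=0$, we arrange that $y\neq0$. This is possible because $x+\bar x$ and $dx+\overline{dx}$ cannot both vanish, as $d\neq\bar d$. Then $y^3=0$ by \eqref{key}, so (4) holds, and \ref{imp42} gives (2).\qed
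\end{numbered}

To pass from (2) to (3), we choose coordinates in which $(1,0)\in k\times K$ is $e_{11}$. The well-known fact that permits this has a short proof, which we include.

\begin{lem}\label{frame}
If $k\times K$ is a subalgebra of $A$, then $e:=(1,0)$ belongs to a frame of $A$.
\end{lem}

\begin{proof}
Put $f:=1-e$, and write the Peirce decomposition for $e,f$ as $A=A_2\oplus A_1\oplus A_0$, where $U_{te+f}$ acts on $A_i$ as $t^i$. By \ref{etale}, $T(f)=2$ and $N(te+f)=t$. So \eqref{U} shows that the $A_i$ are mutually orthogonal for $T$, and that
\[
N(tw+st^jz)=t^2N(w+sz)\qquad(w\in A_1,\ z\in A_j)
\]
for indeterminates $s,t$. The coefficients of $1$ and $s$ give $N(w)=0$, and $T(w^\sharp,z)=0$ for $j=1,2$. Thus $w^\sharp\in A_0$ and $w^{\sharp\sharp}=0$.

As $A$ is simple, $A_1\neq0$. The linear trace vanishes on $A_1$ because $1\in A_2+A_0$. By \eqref{S}, the polar form of $S$ on $A_1$ is therefore the nondegenerate form $-T$, and we may choose $w\in A_1$ with $S(w)\neq0$. Then $e':=S(w)^{-1}w^\sharp\in A_0$ has trace $1$ and adjoint $0$, so it is an idempotent by \eqref{sharp}. Since $f-e'$ also has trace $1$, the triple $(e,e',f-e')$ is a frame.
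\end{proof}

\begin{numbered}{Proof that (2) implies (3)}\label{imp23}
By Lemma \ref{frame} and \ref{reduced}(a), we may assume that $A=\hrm_3(C,\qform{\gamma_1,1,\gamma_3})$ with $(1,0)=e_{11}$. Then $0\times K$ lies in the Peirce space $ke_{22}+ke_{33}+C[23]$. Being $2$-dimensional, it contains a nonzero element whose $e_{33}$-coordinate vanishes, say
\[
(0,b)=\alpha e_{22}+c[23].
\]
Evaluate $S$ on the left by \ref{etale} and on the right by \eqref{adj}:
\[
n:=N_K(b)=-\gamma_3N_C(c).
\]
Here $n\neq0$, since $K$ is a field. Put $\gamma:=\pform{-\gamma_1,n}$. As $N_C(c)$ is a nonzero value of $N_C$, we have
\[
\gamma\ot N_C\cong\pform{-\gamma_1,-\gamma_3}\ot N_C=f_5(A).
\]
As $n$ is a value of $N_K$, the form $\gamma\ot N_K$ is hyperbolic.\qed
\end{numbered}

\section{The cases where $K$ splits $A$ or is split}\label{split}

\begin{numbered}{The case where $K$ is a field that splits $A$}\label{last}
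We must deduce (4) from (3). By \ref{reduced}(c), it is enough to see that $f_5(A)=\gamma\ot N_C$ is isotropic. This is clear if $N_C$ is isotropic, so let $C$ be a division algebra.

Since $A_K$ is split, $N_C(p-dq)=0$ for some $p,q\in C$ not both zero, and necessarily $q\neq0$. Multiplying by $q^{-1}$ gives $N_C(c-d)=0$ for $c:=pq^{-1}$. So the characteristic polynomial of $c$ has the root $d$, and therefore equals $\tv^2-\tv+\delta$. Thus $k[c]\cong K$, and $N_K$ is a subform of $N_C$. Hence $\gamma\ot N_C$ contains the hyperbolic form $\gamma\ot N_K$.\qed
\end{numbered}

\begin{numbered}{The case where $K=k\times k$}
Here (2) says that $A$ has a frame, and $[K]=0$. So each of (2) and (3) is equivalent to $A$ being reduced. We know that (2) implies (1) and that (1) implies (5). If (5) holds, then one component of $x\in A\times A$ is a nonzero element with adjoint $0$. Its norm is $0$, so $A$ is reduced. Finally, by \ref{reduced}(c), condition (4) implies that $A$ is reduced, and (4) holds when $A$ is split.\qed
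\end{numbered}

Theorem \ref{MT} is now proved.

\section{Final observations}

\begin{numbered}{The index}
The proof in \cite{GP} starts from the fact that the end vertices $\alpha_1$ and $\alpha_6$ are circled in the index of an isotropic $G(A,K)$. Here that fact is a consequence of the theorem.

Indeed, over a separable closure, $A_K$ becomes the sum of the two $27$-dimensional representations, with highest weights $\omega_1$ and $\omega_6$. For the $k$-defined cocharacter $\lambda$ of \ref{imp21}, the top weight space is $Ke_2$, which contributes a line to each summand. Choose simple roots for which $\lambda$ is dominant. For $i=1,6$, both $\omega_i$ and $\omega_i-\alpha_i$ are weights of the corresponding summand, so $\langle\alpha_i,\lambda\rangle>0$. Hence $\alpha_1$ and $\alpha_6$ are circled.
\end{numbered}

\begin{numbered}{Other groups with trivial Tits algebras}
Condition (5) and the argument of \ref{imp15} make sense for all groups of outer type $E_6$ with trivial Tits algebras. In that generality, a weakly isotropic point can exist although $\alpha_1$ and $\alpha_6$ are not circled, as \cite{GP} shows in answer to a question of Veldkamp. What is special to $G(A,K)$ is that its cubic form and hermitian form both come from the $k$-algebra $A$. This is what allows us to form $x+\bar x$ and obtain \eqref{key}.
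\end{numbered}

\end{document}
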